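# Combined Explanations of the $b\to s\mu^+\mu^-$ and $b\to c\tau^-\bar\nu$ Anomalies: Exact Limits for Arbitrary Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $S_3$ and $U_3$ leptoquarks (LQs) and the $W'/Z'$ triplet ($VB$) are usually considered excluded as combined explanations of the $B$ anomalies. This conclusion comes from studies of a single mediator with restricted couplings. We find, in closed form, the largest $R_{D^{(*)}}$ that can be generated at tree level by any number of $S_3$ LQs, or any number of $U_3$ LQs, with arbitrary masses and complex couplings to all three generations. The bound follows from an identity relating the $b\to c\ell\bar\nu$ amplitude to those of $b\to s\nu\bar\nu$ and $b\to d\nu\bar\nu$, and we show that it cannot be improved with these inputs. Present data allow enhancements of at most 7.9% for $S_3$ and 5.4% for $U_3$, or 6.8% and 1.8% if the LQs couple only to the $\tau$. Neither model can give the nominal excess of 13.6%. However, $S_3$ can reach the 6.4% obtained when the preliminary BaBar result is included, so dineutrino data no longer exclude it. For the $VB$ model we derive a bound that falls as $1/|\delta C_9|^2$ and does not depend on the mass or width. It closes the invisible-decay loophole left by the general analysis of Kumar, London and Watanabe.

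## 1. Introduction

Two groups of $B$-decay measurements currently differ from the predictions of the standard model (SM).

1. **$b\to s\mu^+\mu^-$.** Branching ratios and angular distributions favour a shift $\delta C_9\approx-1$ [1], although its separation from hadronic effects is debated [2]. Since $R_{K^{(*)}}$ now agree with the SM [3], any new physics (NP) must affect electrons and muons nearly equally.

2. **$b\to c\tau^-\bar\nu$.** A left-handed (LH) interaction rescales $R_D$ and $R_{D^*}$ by a common factor, $\mathcal R\equiv R_{D^{(*)}}/R^{\rm SM}_{D^{(*)}}$. The 2026 HFLAV inputs give $\mathcal R=1.136$. This drops to $1.064$ if a preliminary BaBar measurement is included [4].

The two transitions are related by $SU(2)_L$ [5]. Four LH mediators contribute to both at tree level: the $S_3$, $U_3$ and $U_1$ LQs, and the $VB$ triplet. Refs. [6] studied them assuming that they couple mainly to the third generation. Kumar, London and Watanabe (KLW) [7] dropped this assumption and found that only $U_1$ survives.

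The KLW analysis is a numerical fit with one 1 TeV mediator and real couplings. It has no couplings to first-generation leptons or down-type quarks. Its exclusion of the $VB$ model uses LHC dimuon searches, which can be evaded if the $Z'$ has invisible decays.

Later studies reach similar conclusions about the triplet LQs for particular coupling textures [8, 9]. The closest to ours are Refs. [10–12]. Ref. [10] scans real coefficients with general lepton flavour. Ref. [11] allows a general direction in quark flavour space for one LQ coupled to the $\tau$. Ref. [12] correlates $R_{D^{(*)}}$ with $B\to K^{(*)}\nu\bar\nu$ for real, $\tau$-specific operators. To our knowledge, no bound has been given that holds for all couplings and any number of LQs.

Several effects could invalidate the usual argument. The diagonal $b$–$\tau$ coupling changes $R_{D^{(*)}}$ without inducing $b\to s\nu\bar\nu$. Couplings to $d$ quarks feed $b\to c$ through $V_{cd}$. Neutrinos of the wrong flavour add incoherently. Couplings to $e$ and $\mu$ can reduce the denominator. Finally, different LQs can cancel one another. How large can $\mathcal R$ be when all of these act together?

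We answer this question exactly for $S_3$ and $U_3$. Two of our ingredients are known. Dineutrino rates measure a norm in lepton flavour space [13], and LQ exchange gives flavour-diagonal coefficients of definite sign [6, 14]. What is new is their combination with CKM unitarity into an optimal bound. We also obtain a bound on the $VB$ model that uses no LHC data.

Sec. 2 defines the observables. The LQ models are treated in Sec. 3 and the $VB$ model in Sec. 4. Sec. 5 contains our conclusions.

## 2. Observables

With $v^2=1/(\sqrt2G_F)$ and $Q_L=(V^\dagger u_L,\,d_L)^T$, the semileptonic operators are

$$
\mathcal L_{\rm NP}=\frac1{v^2}\Big[(c_1^{ij})_{\alpha\beta}(\bar Q_i\gamma_\mu Q_j)(\bar L_\alpha\gamma^\mu L_\beta)+(c^{ij})_{\alpha\beta}(\bar Q_i\gamma_\mu\sigma^IQ_j)(\bar L_\alpha\gamma^\mu\sigma^IL_\beta)\Big].
\tag{1}
$$

For fixed $i,j\in\{d,s,b\}$, $c^{ij}$ is a $3\times3$ matrix in lepton flavour. In each model $c_1-c=\kappa c$, where $\kappa$ is a constant. The coefficient of $\bar d_id_j\bar\nu\nu$ is then $\kappa c^{ij}$, and that of $\bar d_id_j\bar\ell\ell$ is $(\kappa+2)c^{ij}$.

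For any matrix $X$, we write $X_\alpha$ for its row $\alpha$ and $\|X\|^2=\sum_{\alpha\beta}|X_{\alpha\beta}|^2$. We also define $\lambda_q=V_{tb}V_{tq}^*$.

**$b\to c\ell_\alpha\bar\nu_\beta$.** The amplitude, in units of the SM one, is $A_{\alpha\beta}$, with

$$
A=1-c^{bb}-\frac{V_{cs}c^{sb}+V_{cd}c^{db}}{V_{cb}} .
\tag{2}
$$

The operator is that of the SM, so the form factors cancel in $\mathcal R$. Summing over neutrino flavours gives

$$
\mathcal R\equiv r^2=\frac{\|A_\tau\|^2}{\frac1n\sum_\ell\|A_\ell\|^2}.
\tag{3}
$$

Here $n=2$ if the denominator averages $e$ and $\mu$, and $n=1$ if it contains only muons. Numerical values are for $n=2$ unless stated otherwise.

**$b\to q\nu\bar\nu$ ($q=d,s$).** The full coefficient of $(\bar q_L\gamma_\mu b_L)(\bar\nu_L\gamma^\mu\nu_L)/v^2$ is

$$
N^q=-\epsilon\lambda_q\,1+\kappa c^{qb},\qquad \epsilon=\frac{\alpha|C_L^{\rm SM}|}{\pi}=0.01572 ,
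\tag{4}
$$

for $C_L^{\rm SM}=-6.32$ and $\alpha=1/128$. Each $b\to q\nu\bar\nu$ rate, divided by its SM value, equals

$$
R_q^\nu=\frac{\|N^q\|^2}{3\epsilon^2|\lambda_q|^2}.
\tag{5}
$$

**$b\to q\ell^+\ell^-$.** At tree level,

$$
\delta C_9^{q\ell}=-\delta C_{10}^{q\ell}=\frac{\pi(\kappa+2)}{\alpha\lambda_q}\,c^{qb}_{\ell\ell}.
\tag{6}
$$

The inputs for the LQ analysis are listed in Table I.

| Observable | Measurement or constraint |
|---|---|
| $\mathcal R$, nominal | $1.136$; 95% interval $[1.060,1.214]$ [4] |
| $\mathcal R$, with preliminary BaBar | $1.064$; 95% interval $[1.001,1.130]$ [4] |
| $B\to K^*\nu\bar\nu$ | $R_s^\nu<2.7$ (90% C.L.) [15] |
| $B^+\to K^+\nu\bar\nu$ | $R_s^\nu=2.93\pm0.90$ [12, 15] |
| $B^+\to\pi^+\nu\bar\nu$ | $R_d^\nu<120$ (90% C.L.) [13, 15] |
| $e^+e^-\to b\bar b$ | $\lvert(\kappa+2)c^{bb}_{ee}\rvert<0.0092$ (95% C.L.) [16] |
| $pp\to\mu^+\mu^-$ | $-0.0261<(\kappa+2)c^{bb}_{\mu\mu}<0.0207$ ($2\sigma$) [17] |

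*Table I. Inputs. The LEP entry is $4\pi v^2/\Lambda^2$, where $\Lambda=9.1$ TeV is the weaker of the two LL contact-interaction limits.*

The last two entries limit the quantity

$$
y\equiv\frac1n\sum_\ell c^{bb}_{\ell\ell}
\tag{7}
$$

to $y\le0.004$ for $S_3$ and $y\le0.009$ for $U_3$. The dimuon limit assumes a contact interaction and is weaker for light LQs. We therefore keep $y$ explicit in all formulas.

## 3. Leptoquark models

We use the couplings $h_{i\alpha}$ of Ref. [7], but allow them to be complex $3\times3$ matrices. Summing over LQs $p$ of one type, the matching is

$$
\begin{aligned}
S_3:&\quad c^{ij}_{\alpha\beta}=\frac{v^2}4\sum_p\frac{h^p_{i\alpha}h^{p*}_{j\beta}}{M_p^2},&\kappa&=2,\\
U_3:&\quad c^{ij}_{\alpha\beta}=\frac{v^2}2\sum_p\frac{h^p_{i\beta}h^{p*}_{j\alpha}}{M_p^2},&\kappa&=-4,\\
U_1:&\quad c^{ij}_{\alpha\beta}=-\frac{v^2}2\sum_p\frac{h^p_{i\beta}h^{p*}_{j\alpha}}{M_p^2},&\kappa&=0.
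\end{aligned}
\tag{8}
$$

For $S_3$ and $U_3$, $c^{bb}$ is a sum of positive semidefinite matrices, and so is itself positive semidefinite.

### 3.1 $S_3$ and $U_3$ LQs

#### 3.1.1 The bound

Define

$$
w_q=\Big|\frac{V_{cq}\lambda_q}{V_{cb}}\Big|,\qquad a=1+\frac{\epsilon|V_{tb}|^2}{\kappa},\qquad \bar a=a-y,
$$

$$
\rho=\frac{\sqrt3\,\epsilon}{|\kappa|}\Big(w_s\sqrt{R_s^\nu}+w_d\sqrt{R_d^\nu}\Big).
\tag{9}
$$

Numerically, $w_s=0.956$ and $w_d=0.046$, while $a=1.0078$ for $S_3$ and $0.9961$ for $U_3$. The data give $\rho\ll\bar a$.

Our only condition on the couplings is

$$
{\rm tr}\,c^{bb}\le2a .
\tag{10}
$$

This says that $\sum_{p,\alpha}|h^p_{b\alpha}|^2(1\,{\rm TeV}/M_p)^2$ is below 133 for $S_3$, or below 65 for $U_3$. We return to it in Sec. 3.1.4.

**Result 1.** *Consider any number of $S_3$ LQs, or any number of $U_3$ LQs, satisfying Eq. (10). At tree level,*

$$
\bar a\,r-a\le\rho\sqrt{1+r^2/n},
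\tag{11}
$$

*or equivalently*

$$
\sqrt{\mathcal R}\le r_{\max}\equiv\frac{a\bar a+\rho\sqrt{\bar a^2+(a^2-\rho^2)/n}}{\bar a^2-\rho^2/n}.
\tag{12}
$$

*For given $R_s^\nu$, $R_d^\nu$ and $y$, $r_{\max}$ is the least upper bound. Three LQs are enough to approach it.*

The derivation has four steps.

**(i) An identity.** Solve Eq. (4) for $c^{qb}$ and insert the result in Eq. (2). CKM unitarity gives $V_{cd}\lambda_d+V_{cs}\lambda_s=-|V_{tb}|^2V_{cb}$. The SM terms therefore combine into a real multiple of the unit matrix, and

$$
A=B-Z,\qquad B=a\,1-c^{bb},\qquad Z=\frac{V_{cs}N^s+V_{cd}N^d}{\kappa V_{cb}} .
\tag{13}
$$

Eq. (5) and the triangle inequality give $\|Z\|\le\rho$. All quark-flavour-changing coefficients, whatever their phases and lepton flavours, are thus collected in one matrix whose norm is bounded by data.

**(ii) The numerator.** The eigenvalues of $c^{bb}$ lie in $[0,2a]$, so $(c^{bb})^2\le2a\,c^{bb}$ as matrices. Hence

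$$
\|B_\tau\|^2=a^2-2a\,c^{bb}_{\tau\tau}+\big[(c^{bb})^2\big]_{\tau\tau}\le a^2 .
\tag{14}
$$

The incoherent rate into $\tau\bar\nu_e$ and $\tau\bar\nu_\mu$ generated by $c^{bb}$ can never make up for the destructive interference that accompanies it. With $z_\tau=\|Z_\tau\|$, we have $\|A_\tau\|\le a+z_\tau$.

**(iii) The denominator.** Keeping only the diagonal entries of $B$, and using convexity,

$$
\frac1n\sum_\ell\|B_\ell\|^2\ge\frac1n\sum_\ell(a-c^{bb}_{\ell\ell})^2\ge\bar a^2 .
$$

With $z_L^2=\sum_\ell\|Z_\ell\|^2$, the triangle inequality gives

$$
\Big(\frac1n\sum_\ell\|A_\ell\|^2\Big)^{1/2}\ge\bar a-\frac{z_L}{\sqrt n}.
\tag{15}
$$

**(iv) Combination.** Eq. (3) now implies $r(\bar a-z_L/\sqrt n)\le a+z_\tau$. Since $z_\tau^2+z_L^2\le\rho^2$, the Cauchy–Schwarz inequality gives

$$
\bar a\,r-a\le z_\tau+\frac r{\sqrt n}z_L\le\rho\sqrt{1+r^2/n}.
$$

This is Eq. (11). For $\bar a>\rho/\sqrt n$, the left side minus the right side increases with $r$. It vanishes at $r_{\max}$, which proves Eq. (12).

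#### 3.1.2 Saturation

Set $s=\sqrt{1+r_{\max}^2/n}$. Let $Z_*$ be the diagonal matrix with $\tau\tau$ entry $-\rho/s$, and with entry $\rho\,r_{\max}/(ns)$ for each of the $n$ light leptons in the denominator. Then $\|Z_*\|=\rho$. Choose

$$
N^q=e^{i\phi_q}\sqrt{3R_q^\nu}\;\epsilon|\lambda_q|\,\frac{Z_*}{\rho},
\tag{16}
$$

with phases such that $e^{i\phi_q}V_{cq}/(\kappa V_{cb})>0$. This reproduces the given $R_q^\nu$ and yields $Z=Z_*$. The matrices $c^{qb}=(N^q+\epsilon\lambda_q)/\kappa$ are diagonal.

Now take three LQs, each coupled to one lepton flavour $\alpha$. Fix the $h_{b\alpha}$ so that $c^{bb}={\rm diag}(y,y,x)$ with $x>0$. The couplings $h_{s\alpha}$ and $h_{d\alpha}$ can then be chosen to give the required $c^{sb}$ and $c^{db}$. (If $y=0$, take the limit $y\to0^+$.) We obtain

$$
r=\frac{a-x+\rho/s}{\bar a-\rho\,r_{\max}/(ns)},
\tag{17}
$$

which tends to $r_{\max}$ as $x\to0$. This completes the proof of Result 1.

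The approach to the bound does not need large couplings. For $M=1$ TeV, $x=10^{-3}$ corresponds to $h_{b\tau}\approx0.2$–$0.3$ and lowers $\mathcal R$ by only $0.002$.

#### 3.1.3 Including $b\to q\ell^+\ell^-$

Result 1 uses no data on $b\to q\ell^+\ell^-$. To include them, define

$$
t_q=\max_{\ell=e,\mu}\frac{|\kappa c^{qb}_{\ell\ell}|}{\epsilon|\lambda_q|}=\Big|\frac{\kappa}{\kappa+2}\Big|\,\frac{\max_\ell|\delta C_9^{q\ell}|}{6.32},
\qquad f_q=\max(1-t_q,0).
$$

**Result 2.** *Under the same conditions,*

$$
\sqrt{\mathcal R}\le\frac{a+\dfrac{\epsilon}{|\kappa|}\displaystyle\sum_qw_q\sqrt{3R_q^\nu-2f_q^2}}{1-y-\dfrac{\epsilon}{|\kappa|}\displaystyle\sum_qw_qt_q}.
\tag{18}
$$

*If the LQs couple only to $L_\tau$, then $y=t_q=0$ and this is again the least upper bound.*

To see this, note that $|N^q_{\ell\ell}|\ge\epsilon|\lambda_q|f_q$ for $\ell=e,\mu$. The $\tau$ row therefore obeys $\|N^q_\tau\|^2\le\epsilon^2|\lambda_q|^2(3R_q^\nu-2f_q^2)$. Together with Eqs. (13) and (14), this gives the numerator. The denominator follows from $\|A_\ell\|\ge|A_{\ell\ell}|$ and Eq. (2).

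For couplings to $L_\tau$ alone, one LQ suffices for saturation. Choose the phases of $N^s_{\tau\tau}$ and $N^d_{\tau\tau}$ so that both contribute negatively to $Z_{\tau\tau}$, and let $x\to0$.

#### 3.1.4 Numerical values

Table II gives the bounds for $R_d^\nu=120$ and the maximal $y$ of Sec. 2. We impose all limits simultaneously at their edges and perform no fit.

| LQ | Couplings | $R_s^\nu=1$ | $R_s^\nu=2.7$ | $R_s^\nu=4.5$ |
|---|---|---|---|---|
| $S_3$ | arbitrary, Eq. (12) | 1.058 | **1.079** | 1.096 |
| $S_3$ | with $b\to q\ell\ell$, Eq. (18) | 1.057 | 1.079 | 1.093 |
| $S_3$ | $\tau$ only | 1.045 | **1.068** | 1.082 |
| $U_3$ | arbitrary, Eq. (12) | 1.044 | **1.054** | 1.062 |
| $U_3$ | with $b\to q\ell\ell$, Eq. (18) | 1.031 | 1.041 | 1.048 |
| $U_3$ | $\tau$ only | 1.007 | **1.018** | 1.025 |

*Table II. Upper bounds on $\mathcal R$. The middle row for each LQ takes $|\delta C_9^{s\ell}|\le1$ and $|\delta C_9^{d\ell}|\le5$, roughly the ranges in Ref. [13]. Increasing $y$ by $\delta y$ raises the bounds by about $2\,\delta y$.*

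We make four comments.

- **$U_3$.** For $R_s^\nu\le2.7$, the bound lies below the nominal 95% interval for any number of LQs. With a muon-only denominator, Eq. (12) weakens to 1.069, but Eq. (18) still gives 1.049.

- **$S_3$.** The bound is below the nominal central value, but lies inside both 95% intervals. The exclusion found by KLW from $R_{D^{(*)}}$ and dineutrino data therefore does not persist with present measurements.

- **Right-handed currents.** The last column covers the one-sided 95% range of $B^+\to K^+\nu\bar\nu$. It remains valid if other NP adds a right-handed $b\to s$ coefficient $N_R$. In units of the SM, the $K$ mode then measures $\|N^s+N_R\|^2$, and the $K^*$ limit gives $\|N^s-N_R\|^2\le3.3$ [13]. The LH coefficient obeys $2\|N^s\|\le\|N^s+N_R\|+\|N^s-N_R\|$.

- **Condition (10).** If it is violated, $\mathcal R$ can be close to 1 only for $c^{bb}_{\tau\tau}\approx2$, where the amplitude changes sign. This region is tested by $\Upsilon\to\tau^+\tau^-$ [18]. The photon-exchange amplitude is rescaled by $1+u$, with $u=3(\kappa+2)c^{bb}_{\tau\tau}m_\Upsilon^2/(16\pi\alpha v^2)$. For the $\Upsilon(3S)$, the rate changes by $+24\%$ ($S_3$) or $-11\%$ ($U_3$). The measured $\tau/\mu$ ratio is $0.971\pm0.016$ times its SM value [18], which excludes both.

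### 3.2 $U_1$ and mixed sectors

Which other sets of mediators obey a bound of this kind? Six fields generate Eq. (1) at tree level [19]. They are the four above, the scalar singlet LQ $S_1$, and a singlet $Z'$.

Suppose that the set contains $U_1$, $S_1$ or $VB$. Each of these can give $c^{bb}_{\tau\tau}<0$ through couplings to $Q_b$ and $L_\tau$ alone. This raises $\mathcal R$ without any tree-level $b\to q\nu\bar\nu$ transition, so dineutrino data give no bound.

Suppose instead that it contains at least two of $S_3$, $U_3$ and $Z'$. For $S_3+U_3$, choose $c^{sb}_{S_3}=2c^{sb}_{U_3}$. The dineutrino coefficient $2c^{sb}_{S_3}-4c^{sb}_{U_3}$ vanishes, while the charged current receives $3c^{sb}_{U_3}$. A $Z'$ contributes only to $c_1$, so it can cancel the dineutrino coefficient of either LQ.

A $Z'$ alone does not affect $\mathcal R$. Thus, among all sets that contribute to $b\to c\tau\bar\nu$ through Eq. (1), dineutrino data bound $\mathcal R$ in exactly two: pure $S_3$ and pure $U_3$. In particular, the viability of $U_1$ found by KLW is unaffected.

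### 3.3 Predictions

Eq. (11) can be read as a lower limit on the dineutrino rates:

$$
w_s\sqrt{R_s^\nu}+w_d\sqrt{R_d^\nu}\ \ge\ \frac{|\kappa|}{\sqrt3\,\epsilon}\,\frac{\bar a\,r-a}{\sqrt{1+r^2/n}}.
\tag{19}
$$

With $R_d^\nu\le120$, $\mathcal R=1.136$ requires $R_s^\nu\ge10.8$ for $S_3$ and $R_s^\nu\ge40$ for $U_3$. For $\mathcal R=1.064$, the requirements are $R_s^\nu\ge1.4$ and $R_s^\nu\ge4.9$. If $B\to K^{(*)}\nu\bar\nu$ is found to be SM-like, neither model can reach even the lower central value.

A $\tau$ loop also induces a lepton-universal shift [12, 20],

$$
\delta C_9^{\rm U}=-\frac{\alpha}{3\pi}\ln\frac{M^2}{m_b^2}\;\delta C_9^{s\tau}.
$$

When $c^{sb}_{\tau\tau}$ raises $\mathcal R$, this shift has the sign of $-(\kappa+2)$. It goes in the direction of the data for $S_3$, and against them for $U_3$.

As an example, take one $S_3$ with $M=1$ TeV, $h_{b\tau}=0.30$ and $h_{s\tau}=-0.24$. It gives $\mathcal R=1.049$, $R_s^\nu=2.6$ and $\delta C_9^{\rm U}\approx-0.4$. This is close to the bound of Eq. (12), which is $1.055$ for $R_s^\nu=2.7$, $R_d^\nu=1$ and $y=0$.

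This example is not a complete model. Its box diagram [21] shifts $B_s^0$–$\bar B_s^0$ mixing by about 20%, which is above the limit used in Sec. 4. Such loop constraints depend on the spectrum and can cancel between LQs, so we have left them out of Results 1 and 2.

## 4. Vector boson model

We now consider one vector triplet of mass $M_V\gg200$ GeV, with arbitrary Hermitian couplings $g^q$ and $g^\ell$ to the LH doublets. Define

$$
\hat g=\frac{v\,g^q}{M_V},\qquad l=\frac{v\,g^\ell}{M_V},\qquad l_\alpha\equiv l_{\alpha\alpha}.
$$

Then $c^{ij}=-\hat g_{ij}\,l$ and $\kappa=-1$. Eq. (2) becomes

$$
A=1+k\,l,\qquad k=\hat g_{bb}+\frac{V_{cs}\hat g_{sb}+V_{cd}\hat g_{db}}{V_{cb}}.
\tag{20}
$$

KLW set $l_e=0$, which is no longer compatible with both $R_{K^{(*)}}$ and a sizeable $\delta C_9$. We assume instead that $\delta C_9^{se}$ and $\delta C_9^{s\mu}$ have the same sign and agree within a factor of two. Let $\Delta$ be the smaller of their moduli, and take $\Delta\ge0.3$. We also assume $|l_\alpha|\le1$, that is, diagonal lepton couplings below $4\,M_V/{\rm TeV}$.

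**Result 3.** *Under these assumptions, the constraints of Sec. 4.1 imply at tree level*

$$
\sqrt{\mathcal R}\le1+\frac{0.0077}{\Delta^2}+\frac{0.0021}{\Delta}+0.0006 ,
\tag{21}
$$

*independently of the mass and of the branching ratios of the $W'$ and $Z'$.*

### 4.1 Additional observables

The individual constraints below have been applied to vector triplets before [7, 22]. We need them for general coupling matrices.

**Meson mixing.** The $Z'$ contribution to $B_q^0$–$\bar B_q^0$ mixing is

$$
\frac{M_{12}^{\rm NP}}{M_{12}^{\rm SM}}=\eta\,\frac{4\pi^2v^2}{m_W^2S_0}\Big(\frac{\hat g_{qb}}{\lambda_q}\Big)^2\simeq160\,\eta\Big(\frac{\hat g_{qb}}{\lambda_q}\Big)^2 .
\tag{22}
$$

Here $S_0=2.31$, and $\eta\ge0.85$ accounts for QCD running from $M_V$, for masses up to several tens of TeV. For any phase, the modulus of this ratio is below 0.12 for $B_s$ and 0.26 for $B_d$ [23]. Hence $|\hat g_{sb}/\lambda_s|\le0.030$ and $|\hat g_{db}/\lambda_d|\le0.044$.

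Let $m=\min(|l_e|,|l_\mu|)$. Eq. (6), with $\alpha=1/133$, and Eq. (20) give

$$
m\ge0.08\,\Delta\ge0.024,\qquad |k-\hat g_{bb}|\le0.031 .
\tag{23}
$$

**$e^+e^-\to b\bar b$.** Table I gives $|\hat g_{bb}\,l_e|\le0.0092$, so that

$$
|k|\le\frac{0.0092}{m}+0.031 .
\tag{24}
$$

LEP operated far below the $Z'$ pole. For any $\Gamma_V\lesssim M_V$, the width changes this limit only at order $s/M_V^2$.

**$\ell_\delta\to3\ell_\alpha$.** Relative to $\ell_\delta\to e\nu\bar\nu$, the rate is $|l_\alpha l_{\alpha\delta}|^2/2$. The limits on $\tau\to3\mu$ and $\tau\to3e$ [24] give $|l_\mu l_{\mu\tau}|,\,|l_el_{e\tau}|\le6\times10^{-4}$. The limit on $\mu\to3e$ [24] gives $|l_el_{e\mu}|\le1.4\times10^{-6}$. By Eq. (23),

$$
|l_{\mu\tau}|,\ |l_{e\tau}|\le0.025,\qquad |l_{e\mu}|\le6\times10^{-5}.
\tag{25}
$$

**Leptonic $\tau$ and $\mu$ decays.** Including $W'$ and $Z'$ exchange, the amplitude for $\ell_\delta\to\ell_\alpha\nu_\gamma\bar\nu_\beta$ is proportional to

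$$
\delta_{\alpha\beta}\delta_{\gamma\delta}+l_{\alpha\beta}l_{\gamma\delta}-\tfrac12\,l_{\alpha\delta}l_{\gamma\beta}.
\tag{26}
$$

Let $D_{\delta\alpha}$ be the sum of its squared moduli over $\beta$ and $\gamma$.

For $\tau\to\ell$, the entry that contains the SM is $1+l_\tau l_\ell-\frac12|l_{\ell\tau}|^2$. The entry $\beta=\gamma=\tau$ is $\frac12l_\tau l_{\ell\tau}$, whose squared modulus is below $1.6\times10^{-4}$. Every other entry is at most about $1.2\times10^{-3}$, and is negligible once squared. The same holds for all entries of $\mu\to e$ other than the one containing the SM. Therefore

$$
\sqrt{D_{\tau\ell}}=1+l_\tau l_\ell+\theta_\ell,\qquad |\theta_\ell|\le3.2\times10^{-4},\qquad \sqrt{D_{\mu e}}=1+l_el_\mu ,
$$

up to terms below $10^{-5}$.

The measured ratios are $\sqrt{D_{\tau\mu}/D_{\mu e}}=1.0018\pm0.0014$ and $\sqrt{D_{\tau e}/D_{\mu e}}=1.0016\pm0.0014$ [25]. At $2\sigma$, both are within $0.0046$ of unity. Using $0<l_el_\mu\le2m^2$, we find

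$$
|l_\mu(l_\tau-l_e)|,\ \ |l_e(l_\tau-l_\mu)|\le0.005+0.01\,m^2 .
\tag{27}
$$

### 4.2 Derivation of the bound

Let $\bar l=(l_e+l_\mu)/2$. Dividing the two inequalities in Eq. (27) by $|l_\mu|$ and $|l_e|$, and averaging, gives

$$
|l_\tau-\bar l|\le\frac{0.005}{m}+0.01\,m .
\tag{28}
$$

By convexity, the denominator of Eq. (3) is at least $|1+k\bar l|^2$. Since $|\bar l|\le1.5\,m$ and $m\le1$, Eq. (24) implies $|1+k\bar l|\ge0.939$.

The numerator is $|1+kl_\tau|^2+|k|^2(|l_{e\tau}|^2+|l_{\mu\tau}|^2)$. By Eqs. (23)–(25), its second term is below $2.2\times10^{-4}$. It follows that

$$
\sqrt{\mathcal R}\le1+\frac{1}{0.939}\Big(\frac{0.0092}{m}+0.031\Big)\Big(\frac{0.005}{m}+0.01\,m\Big)+1.3\times10^{-4}.
\tag{29}
$$

Expanding the product and using $0.08\,\Delta\le m\le1$ gives Eq. (21).

The origin of the $1/\Delta^2$ behaviour is simple. Meson mixing forces $l_e$ and $l_\mu$ to grow with $\Delta$. LEP then limits the $b$ coupling, and $\tau$ decays limit the nonuniversal part of the $\tau$ coupling, each as $1/\Delta$. The excess in $R_{D^{(*)}}$ is the product of these two couplings.

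### 4.3 LHC constraints

Eq. (21) gives $\mathcal R\le1.021$ for $\Delta=1$. For $\Delta=0.68$, the value used by KLW, it gives $\mathcal R\le1.041$. Conversely, $\mathcal R=1.136$ requires $\Delta\le0.36$, and $\mathcal R=1.064$ requires $\Delta\le0.54$.

No LHC search has been used. Invisible $Z'$ decays therefore cannot rescue the model as a full explanation of both anomalies.

The bound does not exclude a triplet that addresses only $R_{D^{(*)}}$, or one that gives a small $\delta C_9$. Those cases are tested by $pp\to\tau^+\tau^-$ [26]. Unlike Result 1, it also does not extend to several mediators, since one triplet could be assigned to each anomaly.

## 5. Conclusions

Previous exclusions of the $S_3$, $U_3$ and $VB$ models rested on a single mediator with restricted couplings. We have replaced them by analytic bounds that hold for general complex couplings to all three generations.

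For $S_3$ and $U_3$, Eq. (12) is the exact tree-level maximum of $R_{D^{(*)}}$ at given dineutrino rates and given $y$, for any number of LQs of any masses. Present data limit the enhancement to 7.9% for $S_3$ and 5.4% for $U_3$. Neither model can produce the nominal excess, and $U_3$ lies below its 95% interval. On the other hand, $S_3$ can produce the smaller excess obtained with the preliminary BaBar result, provided that $B\to K^{(*)}\nu\bar\nu$ is enhanced. Excluding it now requires loop-level or collider input. We have not shown that a complete $S_3$ model passes those further tests.

For the $VB$ model, electron–muon universality allows LEP data to take the place of the LHC dimuon search. With $|\delta C_9|\ge0.68$, the enhancement of $R_{D^{(*)}}$ is at most 4.1%, whatever the invisible width of the $Z'$.

Of the four models, $U_1$ remains the only one to which none of these bounds applies.

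## References

[1] M. Algueró et al., arXiv:2304.07330.

[2] M. Ciuchini et al., arXiv:2607.03531.

[3] LHCb Collaboration, arXiv:2212.09152.

[4] R. Serao, A. Capolupo and G. Pisacane, arXiv:2612.02076, using the HFLAV ICHEP 2026 inputs.

[5] B. Bhattacharya, A. Datta, D. London and S. Shivashankara, arXiv:1412.7164.

[6] B. Bhattacharya et al., arXiv:1609.09078; D. Buttazzo, A. Greljo, G. Isidori and D. Marzocca, arXiv:1706.07808.

[7] J. Kumar, D. London and R. Watanabe, arXiv:1806.07403.

[8] A. Angelescu et al., arXiv:2103.12504.

[9] L. Allwicher et al., arXiv:2309.02246.

[10] X.-G. He, X.-D. Ma and G. Valencia, arXiv:2309.12741.

[11] D. Marzocca, M. Nardecchia, A. Stanzione and C. Toni, arXiv:2404.06533.

[12] G. Baltà, A. Crivellin, J. Matias and M. Novoa-Brunet, arXiv:2609.40072.

[13] R. Bause, H. Gisbert, M. Golz and G. Hiller, arXiv:2109.01675.

[14] G. N. Remmen and N. L. Rodd, arXiv:2010.04723; L. C. Bresciani, P. Paradisi and A. Sainaghi, arXiv:2603.03423.

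[15] Belle Collaboration, arXiv:1702.03224; Belle II Collaboration, arXiv:2311.14647.

[16] LEP Collaborations and LEP Electroweak Working Group, arXiv:hep-ex/0612034 (preliminary combination).

[17] A. Greljo and D. Marzocca, arXiv:1704.09015, Table 1.

[18] D. Aloni, A. Efrati, Y. Grossman and Y. Nir, arXiv:1702.07356; BaBar Collaboration, arXiv:2005.01230.

[19] J. de Blas, J. C. Criado, M. Pérez-Victoria and J. Santiago, arXiv:1711.10391.

[20] A. Crivellin, C. Greub, D. Müller and F. Saturnino, arXiv:1807.02068.

[21] L. Di Luzio, M. Kirk and A. Lenz, arXiv:1712.06572.

[22] A. Greljo, G. Isidori and D. Marzocca, arXiv:1506.01705; B. Capdevila, A. Crivellin, C. A. Manzari and M. Montull, arXiv:2005.13542.

[23] J. Charles et al., arXiv:2006.04824.

[24] K. Hayasaka et al. (Belle), arXiv:1001.3221; U. Bellgardt et al. (SINDRUM), Nucl. Phys. B 299 (1988) 1.

[25] HFLAV Collaboration, arXiv:2411.18639.

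[26] D. A. Faroughy, A. Greljo and J. F. Kamenik, arXiv:1609.07138.
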